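\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\rk}{rk}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\TO}{T_{\cO}}
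\newcommand{\TM}{T_{\mfM}}
\newcommand{\LM}{\cL_{\mfM}}
\newcommand{\Ls}{\cL_s}
\newcommand{\Lgks}{\cL_{\Gamma,\bk,s}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\title{A short proof of the dichotomy for $T$-convex fields with a monomial group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaplan and Kesting showed that an o-minimal field with a $T$-convex valuation ring and a compatible monomial group is tame when the field is power bounded, and externally defines the natural numbers otherwise. We give a short proof of both halves. In the power bounded case, we obtain quantifier elimination, the description of unary definable sets, and distality directly from o-minimality and the Wilkie inequality. In the exponential case, a single difference equation picks out the natural numbers.
\end{abstract}
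\maketitle

%------------------------------------------%
\section*{Introduction}
%------------------------------------------%
Let $\cR$ be an o-minimal expansion of a real closed field, with theory $T$. Adding a proper $T$-convex subring $\cO$ to $\cR$ gives a model of the theory $\TO$ of van den Dries and Lewenberg~\cite{DL95}, which is well behaved for every $T$. This changes once we also add a \textbf{monomial group} $\mfM$, that is, a multiplicative group of positive elements which contains exactly one element of each value. There are two standard examples, both valued by the convex hull of $\R$:
\begin{enumerate}
\item The real Puiseux series, with restricted analytic functions and the monomials $t^q$ for $q\in\Q$.
\item The logarithmic-exponential transseries, with exponentiation and the transmonomials.
\end{enumerate}
Camacho showed that the second structure interprets arithmetic~\cite[Theorem 4.11]{Ca18}.

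Kaplan and Kesting~\cite{KK23} found the line which separates these examples. Let $\TM$ be the theory of the structures $(\cR,\cO,\mfM)$ in which $\mfM$ is compatible with $T$. If $T$ is power bounded, then $\TM$ eliminates quantifiers in suitable languages, it is model complete whenever $T$ is, it is distal, and each unary definable set is a union of an open set and finitely many discrete sets. Otherwise $T$ defines an exponential, and $\N$ is externally definable in every model of $\TM$. In this note we give shorter proofs of all of these statements, in the same generality.

The quantifier elimination in~\cite{KK23} enlarges the value group and the residue field by means of the Wilkie inequality. It then treats the remaining immediate extension with pseudocauchy sequences and~\cite[Corollary 2.11]{Ka23}, thereby drawing on Tyne's thesis~\cite{Ty03}. For a related structure with a cross-section, Yin~\cite[Theorem 2.5]{Yi20} had used the same outline, finishing instead with quantifier elimination for $\TO$. We keep the outline, but need neither of these tools. In an immediate extension, every positive element lies between $x/2$ and $2x$ for some $x$ in the base, so \emph{every} ordered field embedding over the base respects the valuation and the monomials. The ordering also lets us handle the value group and the residue field in one step.

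The remaining parts shorten as well. For definable sets, we replace the global preparation of terms in~\cite{KK23} by an argument near a single point. For distality, a direct induction on terms replaces the Hieronymi--Nell criterion~\cite{HN17}, the verification of its hypotheses, and the distality of $\TO$. In the exponential case, we do without truncations and supports.

Section~\ref{sec:prelim} contains the definitions and the two facts about $T$-convex valuations that we use; both are also used in~\cite{KK23}. Sections~\ref{sec:qe}, \ref{sec:sets}, and~\ref{sec:distal} treat quantifier elimination, definable sets, and distality for power bounded $T$. Section~\ref{sec:exp} treats exponential $T$.

%------------------------------------------%
\section{Preliminaries}\label{sec:prelim}
%------------------------------------------%
\subsection*{O-minimality}
We fix a complete o-minimal $\cL$-theory $T$ which expands the theory of real closed ordered fields. Except in Corollary~\ref{cor:mc}, we assume that $T$ eliminates quantifiers and is universally axiomatized. This can be arranged by an extension by definitions, which affects neither definable sets nor distality. Every $\cL$-substructure $\cB$ of a model is then elementary. We write $\cB\langle a\rangle$ for the $\cL$-substructure generated by $\cB$ and a tuple $a$, and $\rk$ for the rank given by definable closure. The type over $\cB$ of an element outside $\cB$ is determined by its cut.

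A \textbf{power function} is a definable endomorphism of the multiplicative group $\cR^>$ of positive elements. It is written $x\mapsto x^\lambda$, where $\lambda$ is its derivative at $1$. By Miller's theorem~\cite{Mi96}, there are two possibilities. The first is that $T$ is \textbf{power bounded}: the power functions are $\emptyset$-definable, their exponents form a field $\Lambda$, and each definable unary function is eventually zero or asymptotic at $+\infty$ to some $cx^\lambda$. The second is that $T$ is \textbf{exponential}: there is a $\emptyset$-definable ordered group isomorphism $\exp\colon\cR\to\cR^>$ with $\exp'=\exp$.

\subsection*{\texorpdfstring{$T$}{T}-convex subrings}
A convex subring $\cO$ of $\cR\models T$ is \textbf{$T$-convex} if $f(\cO)\subseteq\cO$ for each continuous $\emptyset$-definable $f\colon\cR\to\cR$. The models of $\TO$ are the pairs $(\cR,\cO)$ in which $\cO$ is $T$-convex and proper. Let $v\colon\cR^\times\to\Gamma$ be the valuation and $\pi\colon\cO\to\bk$ the residue map, which we extend by zero outside $\cO$. By a \textbf{unit} we mean a unit of $\cO$. The positive units form a convex set. For an $\cL$-substructure $\cB\subseteq\cR$, put
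\[
\cO_\cB\coloneqq\cO\cap\cB,\qquad \Gamma_\cB\coloneqq v(\cB^\times),\qquad \bk_\cB\coloneqq\pi(\cB).
\]

\begin{fact}[{\cite[Theorem 2.12 and Remark 2.16]{DL95}}]\label{fact:residue}
The residue field $\bk$ is canonically a model of $T$, with each $\bk_\cB$ as an $\cL$-substructure. If $(\cS,\cO_\cS)\models\TO$, then any $\cL$-embedding $f\colon\cB\to\cS$ with $f^{-1}(\cO_\cS)=\cO_\cB$ induces an $\cL$-embedding $\bk_\cB\to\bk_\cS$.
\end{fact}

For power bounded $T$, the rule $\lambda v(x)=v(x^\lambda)$ for $x>0$ makes $\Gamma$ an ordered $\Lambda$-vector space.

\begin{fact}[The Wilkie inequality {\cite[Section 5]{vdD97}}]\label{fact:wilkie}
Let $T$ be power bounded, and let $\cB\subseteq\cC$ be $\cL$-substructures of a model of $\TO$. If $\cC$ is generated over $\cB$ by $n$ elements, then
\[
\dim_\Lambda(\Gamma_\cC/\Gamma_\cB)+\rk(\bk_\cC|\bk_\cB)\ \leq\ n.
\]
\end{fact}

Here $\cB$ may be trivially valued. To reduce this case to the nontrivially valued one, adjoin some $t>\cC$ to both $\cB$ and $\cC$, and value $\cC\langle t\rangle$ by the convex hull of $\cO_\cC$. By Miller's asymptotics, both value groups gain the direct summand $\Lambda v(t)$, and neither residue field changes.

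\subsection*{Monomial groups}
A monomial group for $(\cR,\cO)\models\TO$ is a subgroup $\mfM\subseteq\cR^>$ which $v$ maps bijectively to $\Gamma$. Its elements are called \textbf{monomials}. Following~\cite{KK23}, we call $\mfM$ \textbf{$T$-compatible} when
\begin{enumerate}
\item $T$ is power bounded, and $\fm^\lambda\in\mfM$ for all $\fm\in\mfM$ and $\lambda\in\Lambda$; or
\item $T$ is exponential, and $\exp\fm\in\mfM$ for all $\fm\in\mfM$ with $\fm>1$.
\end{enumerate}
The theory $\TM$, in the language $\LM\coloneqq\cL\cup\{\cO,\mfM\}$, says that $(\cR,\cO)\models\TO$ and that $\mfM$ is a $T$-compatible monomial group.

Let $\cR\models\TM$. For $y\neq0$, let $s(y)$ be the monomial for which $y/s(y)$ is a unit, and put $s(0)\coloneqq0$. Then $\cO=\{y:s(y)\leq1\}$ and $\mfM=\{y>0:s(y)=y\}$, so we may also view $\TM$ as a theory in the language $\Ls\coloneqq\cL\cup\{s\}$. We have $s(-y)=s(y)$, and
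\begin{equation}\label{eq:squeeze}
x/2<y<2x\ \Longrightarrow\ s(y)=s(x).
\end{equation}
In particular, $s$ is locally constant on $\cR^\times$. In an $\Ls$-substructure $\cB$, the ordering and the group $\mfM_\cB\coloneqq\mfM\cap\cB$ determine the valuation ring:
\begin{equation}\label{eq:ring}
\cO_\cB\ =\ \{y\in\cB: |y|<\fm\text{ for all }\fm\in\mfM_\cB\text{ with }\fm>1\}.
\end{equation}
Indeed, monomials greater than $1$ lie above $\cO$, and if $y\notin\cO$, then $1<s(\sqrt{|y|})<|y|$.

%------------------------------------------%
\section{Quantifier elimination for power bounded \texorpdfstring{$T$}{T}}\label{sec:qe}
%------------------------------------------%
From here through Section~\ref{sec:distal}, the theory $T$ is power bounded. Besides $\Ls$, we consider the language $\Lgks$ of~\cite{KK23}. Its three sorts are the $\cL$-structures $\cR$ and $\bk$ and the ordered $\Lambda$-vector space $\Gamma$. They are linked by symbols for $v$, for $\pi$, and for the section $v(y)\mapsto s(y)$.

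\begin{lemma}\label{lem:adjoin}
Let $\cB$ be an $\Ls$-substructure of $\cR\models\TM$. Let $a\in\cR$ be either a monomial with $v(a)\notin\Gamma_\cB$ or a unit with $\pi(a)\notin\bk_\cB$. Then $\cB\langle a\rangle$ is an $\Ls$-substructure, with monomial group $\mfM_\cB\cdot s(a)^\Lambda$ and residue field $\bk_\cB\langle\pi(a)\rangle$.
\end{lemma}
\begin{proof}
Apply Fact~\ref{fact:wilkie} with $n=1$. Either $v(a)$ or $\pi(a)$ already contributes $1$ to the left side, so $\cB\langle a\rangle$ has value group $\Gamma_\cB+\Lambda v(a)$ and residue field $\bk_\cB\langle\pi(a)\rangle$. By compatibility, the monomials with these values are the elements of $\mfM_\cB\cdot s(a)^\Lambda$. They lie in $\cB\langle a\rangle$, since $s(a)$ is $a$ or $1$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\cA$ be a common $\Ls$-substructure of $\cR,\cS\models\TM$, where $\cS$ is $|\cR|^+$-saturated. Let $\phi\colon\Gamma_\cR\to\Gamma_\cS$ be an ordered $\Lambda$-vector space embedding over $\Gamma_\cA$, and let $\psi\colon\bk_\cR\to\bk_\cS$ be an $\cL$-embedding over $\bk_\cA$. Then some $\Ls$-embedding $\cR\to\cS$ over $\cA$ induces $\phi$ and $\psi$.
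\end{proposition}
\begin{proof}
Treat $\phi$ and $\psi$ as inclusions. By Zorn's lemma, there is a maximal $\Ls$-embedding $f\colon\cB\to\cS$ over $\cA$, defined on an $\Ls$-substructure $\cB\subseteq\cR$, with $v\circ f=v$ and $\pi\circ f=\pi$.

We claim that $\Gamma_\cB=\Gamma_\cR$ and $\bk_\cB=\bk_\cR$. If not, choose $a\in\cR^>$ and $b\in\cS^>$ which are either monomials with the same value outside $\Gamma_\cB$, or units with the same residue outside $\bk_\cB$. Then $a\notin\cB$ and $b\notin f(\cB)$, and for $y\in\cB^>$ we have
\[
y<a\quad\Longleftrightarrow\quad v(y)>v(a)\ \text{ or }\ \big(v(y)=v(a)\text{ and }\pi(y)<\pi(a)\big)\quad\Longleftrightarrow\quad f(y)<b.
\]
Hence $f$ extends to an $\cL$-isomorphism $g\colon\cB\langle a\rangle\to f(\cB)\langle b\rangle$ with $g(a)=b$. Lemma~\ref{lem:adjoin} applies on both sides, and $g(\fm s(a)^\lambda)=f(\fm)s(b)^\lambda$ for $\fm\in\mfM_\cB$ and $\lambda\in\Lambda$. So $g$ maps one monomial group onto the other, preserving values. By~\eqref{eq:ring}, it also maps one valuation ring onto the other, so it commutes with $s$ and satisfies $v\circ g=v$. The $\cL$-embedding $\bk_\cB\langle\pi(a)\rangle\to\bk_\cS$ given by Fact~\ref{fact:residue} fixes $\bk_\cB$ and $\pi(a)$, so $\pi\circ g=\pi$. This contradicts the maximality of $f$, and the claim follows.

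Quantifier elimination for $T$ and saturation allow us to extend $f$ to an $\cL$-embedding $h\colon\cR\to\cS$. Any such $h$ will do. Let $y\in\cR^>$. By the claim, $s(y)\in\cB$, and some $u\in\cO_\cB$ has the same residue as $y/s(y)$. Then $x\coloneqq u\,s(y)\in\cB$ satisfies $x/2<y<2x$, so $f(x)/2<h(y)<2f(x)$. Two applications of~\eqref{eq:squeeze} give
\[
s(h(y))\ =\ s(f(x))\ =\ f(s(x))\ =\ h(s(y)).
\]
Thus $h$ is an $\Ls$-embedding. It induces $\phi$ and $\psi$, since all values and residues of $\cR$ occur in $\cB$.
\end{proof}

\begin{theorem}\label{thm:qe}
The theory $\TM$ eliminates quantifiers in each of the languages $\Lgks$ and $\Ls$.
\end{theorem}
\begin{proof}
Let $\cR,\cS\models\TM$, with $\cS$ being $|\cR|^+$-saturated. By the usual test~\cite[Corollary B.11.9]{ADH17}, we must embed $\cR$ into $\cS$ over a given common substructure $(\cA,\Gamma',\bk')$; for $\Ls$, we are given just $\cA$, and we put $\Gamma'\coloneqq\Gamma_\cA$ and $\bk'\coloneqq\bk_\cA$. Both $T$ and the theory of nontrivial ordered $\Lambda$-vector spaces eliminate quantifiers, so there are embeddings $\phi\colon\Gamma_\cR\to\Gamma_\cS$ over $\Gamma'$ and $\psi\colon\bk_\cR\to\bk_\cS$ over $\bk'$. Now apply Proposition~\ref{prop:lift}.
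\end{proof}

In the next corollary, we drop our standing assumption on the language of $T$.

\begin{corollary}\label{cor:mc}
$\TM$ is complete, and it is model complete as an $\LM$-theory whenever $T$ is model complete.
\end{corollary}
\begin{proof}
Add symbols for the $\cL(\emptyset)$-definable functions, so that Theorem~\ref{thm:qe} applies. The prime model of $T$ is a subfield of $\cO$, so $s$ equals $1$ on its nonzero elements. It is therefore a common $\Ls$-substructure of all models of $\TM$, which gives completeness. If $T$ is model complete in the original language, then an $\LM$-embedding between models of $\TM$ respects the added symbols. It also commutes with $s$, so it is elementary.
\end{proof}

Stable embeddedness and orthogonality of $\Gamma$ and $\bk$ come with no extra work.

\begin{corollary}
In a model of $\TM$, each definable subset of $\Gamma^m\times\bk^n$ is a finite union of products $X\times Y$, with $X$ definable in the ordered $\Lambda$-vector space $\Gamma$ and $Y$ definable in the $\cL$-structure $\bk$.
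\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:lift} to models $\cA\preccurlyeq\cR\preccurlyeq\cS$. The resulting embeddings are elementary, and $\phi$ and $\psi$ are arbitrary. So the type over $\cA$ of $(\gamma,r)\in\Gamma_\cR^m\times\bk_\cR^n$ depends only on the ordered vector space type of $\gamma$ over $\Gamma_\cA$ and the $\cL$-type of $r$ over $\bk_\cA$. The result for $\cA$ follows by compactness.
\end{proof}

%------------------------------------------%
\section{Definable sets}\label{sec:sets}
%------------------------------------------%
Let $\cR\models\TM$ and $A\subseteq\cR$. We say that something holds \textbf{near} a point if it holds on an open interval containing that point, and we write $\bd D$ for the boundary of $D\subseteq\cR$.

\begin{theorem}\label{thm:sets}
If $D\subseteq\cR$ is $\Ls(A)$-definable, then $D$ is the union of its interior and finitely many discrete $\Ls(A)$-definable sets.
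\end{theorem}
\begin{proof}
It suffices to cover $\bd D$ by finitely many discrete $\Ls(A)$-definable sets. Such a cover descends from an elementary extension, so we may assume that $\cR$ is $|A|^+$-saturated. By saturation, it is enough to take a point $a$ which lies in no discrete $\Ls(A)$-definable set and show that $a\notin\bd D$. Since the isolated points of a set form a discrete set, we have:
\begin{equation}\label{eq:generic}
\text{if $X\subseteq\cR$ is $\Ls(A)$-definable and finite near $a$, then $a\notin X$.}
\end{equation}

We show by induction that each unary $\Ls(A)$-term agrees near $a$ with an $\cL(\cR)$-definable function. Only the step from $\tau$ to $s\circ\tau$ needs an argument. Suppose that $\tau$ agrees near $a$ with the $\cL(\cR)$-definable function $h$. By o-minimality, $h$ is continuous and either nonzero or locally zero at all but finitely many points. At these points, $s\circ h$ is locally constant. So the $\Ls(A)$-definable set of points at which $s\circ\tau$ is not locally constant is finite near $a$. By~\eqref{eq:generic}, $s\circ\tau$ is constant near $a$, completing the induction.

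Theorem~\ref{thm:qe} now shows that $D$ agrees near $a$ with an $\cL(\cR)$-definable set. Hence $\bd D$ is finite near $a$, and $a\notin\bd D$ by~\eqref{eq:generic}.
\end{proof}

The proof in~\cite{KK23}, modeled on Miller's treatment of $(\R,2^\Z)$ in~\cite{Mi05}, is also an induction on terms. It builds definable families of open sets on which a term is $\cL$-definable, and tracks their complements. Fixing the point $a$ in advance leaves all of this to compactness.

%------------------------------------------%
\section{Distality}\label{sec:distal}
%------------------------------------------%
A complete theory is \textbf{distal} if the following holds in all of its models: whenever a sequence of finite tuples $(a_i)_{i\in\Q}$ is indiscernible and $(a_i)_{i\neq0}$ is indiscernible over a set $E$, the whole sequence is indiscernible over $E$. Allowing other index sets, infinite on both sides of the omitted index, gives the same notion~\cite[Section 1.1]{ACGZ22}. Distality is due to Simon, who showed that o-minimal theories are distal~\cite{Si13}.

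Fix such a sequence $(a_i)$ and such a set $E$ in a model of $\TM$. Let $\cA$ be the $\Ls$-substructure generated by the $a_i$ with $i\neq0$, and let $\cB$ be the $\Ls$-substructure generated by $\cA\cup E$. Call a sequence of elements $(y_i)_{i\in\Q}$ \textbf{split} if
\begin{equation}\label{eq:split}
y_i\ =\ h(\sigma(a_i),d)
\end{equation}
for all $i$ near $0$ (including $i=0$), where $h$ is an $\cL(\emptyset)$-definable function, $\sigma$ is a tuple of $\Ls(\cA)$-terms, and $d$ is a tuple from $\cB$. Applying an $\cL(\cB)$-definable function to split sequences gives a split sequence.

\begin{lemma}\label{lem:monotone}
Any finitely many split sequences form an $\cL$-indiscernible sequence of tuples near $0$. In particular, a split sequence is weakly monotone and of constant sign near $0$.
\end{lemma}
\begin{proof}
We may use the same $\sigma$ and $d$ for all of the sequences. Only finitely many $a_j$, all with $j\neq0$, are involved in $d$ and in the parameters of $\sigma$. Let $J$ be an open interval around $0$ which omits these indices. Then $(\sigma(a_i))_{i\in J}$ is indiscernible, and $(\sigma(a_i))_{i\in J\setminus\{0\}}$ is indiscernible over $d$. As $T$ is distal, $(\sigma(a_i))_{i\in J}$ is $\cL$-indiscernible over $d$.
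\end{proof}

\begin{lemma}\label{lem:split}
If $(y_i)$ is split, then so is $(s(y_i))$.
\end{lemma}
\begin{proof}
We may assume that~\eqref{eq:split} holds for all $i$ and, by Lemma~\ref{lem:monotone}, that $y_i>0$ near $0$. For $i\neq0$, we have $y_i\in\cA\langle d\rangle\subseteq\cB$. By Fact~\ref{fact:wilkie}, there are monomials $\fn_1,\ldots,\fn_m\in\cB$ whose values span $\Gamma_{\cA\langle d\rangle}$ over $\Gamma_\cA$. Take a finite set $F\subseteq\Q\setminus\{0\}$ such that these monomials, $d$, and the parameters of $\sigma$ are definable from $E$ and $(a_j)_{j\in F}$. Fix a rational $p>0$ with $y_p>0$ and $F\cap(0,p]=\emptyset$. For $i=p$, we can then write
\begin{equation}\label{eq:monomial}
s(y_i)\ =\ \fn\cdot s\big(\rho(a_i,a_{j_1},\ldots,a_{j_n})\big),
\end{equation}
where $\fn$ is a product of $\Lambda$-powers of $\fn_1,\ldots,\fn_m$, where $\rho$ is an $\Ls$-term, and where $j_1,\ldots,j_n\notin\{0,p\}$.

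Equation~\eqref{eq:monomial} is an $\Ls(E)$-formula in the tuples indexed by $F\cup\{i,j_1,\ldots,j_n\}$. As long as these indices are nonzero, its truth depends only on their relative order. Those of $j_1,\ldots,j_n$ which lie in $(0,p)$ are not in $F$, and we can move them just to the left of $0$ without changing this order. Afterwards $F\cup\{j_1,\ldots,j_n\}$ is disjoint from $[0,p]$, so~\eqref{eq:monomial} holds for all nonzero $i$ near $0$.

Let $z_i$ be the right side of~\eqref{eq:monomial}. The sequence $(z_i)$ is split, so it remains to show that $s(y_0)=z_0$. By Lemma~\ref{lem:monotone}, $z_0$ is positive, hence a monomial, and the split sequence $(y_i/z_i)$ is weakly monotone near $0$. Its terms on either side of $0$ are positive units, so $y_0/z_0$ is a unit by convexity.
\end{proof}

\begin{theorem}
The theory $\TM$ is distal.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:split} and induction, $(\tau(a_i))$ is split for every $\Ls(\cB)$-term $\tau$. By Lemma~\ref{lem:monotone} and Theorem~\ref{thm:qe}, the truth value of $\theta(a_i)$ is then constant near $0$ for every $\Ls(\cB)$-formula $\theta$. So when an $\Ls(E)$-formula is evaluated at a finite increasing subsequence of $(a_i)$, we may replace $a_0$ by a nearby $a_i$ with $i\neq0$, changing neither the truth value nor the order of the indices. As $(a_i)_{i\neq0}$ is indiscernible over $E$, so is $(a_i)_{i\in\Q}$.
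\end{proof}

The idea of removing occurrences of a function symbol one at a time, by finite generation and indiscernibility, comes from the proof of the Hieronymi--Nell criterion~\cite[Theorem 2.1]{HN17} and from its predecessor for NIP, due to G\"unayd\i n and Hieronymi~\cite{GH11}. Lemma~\ref{lem:split} is a direct form of that idea for the function $s$.

%------------------------------------------%
\section{Exponential \texorpdfstring{$T$}{T}}\label{sec:exp}
%------------------------------------------%
Now let $T$ be exponential, and let $\cR\models\TM$. Following Camacho~\cite{Ca18}, Kaplan and Kesting define truncations and supports in $\cR$, and they locate $\N$ in the support of a geometric series. We borrow the geometric series from them, but use only the closed formula for its partial sums.

\begin{theorem}
Some definable set $N\subseteq\cR$ has $\N$ as an initial segment. Hence $\N$ is externally definable in $\cR$, and it is definable if $\cO$ is the convex hull of $\Z$.
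\end{theorem}
\begin{proof}
The set $\log\mfM$ is an additive group, and by compatibility it contains every monomial greater than $1$. Fix a monomial $\fm>1$, write $\fm^x\coloneqq\exp(x\log\fm)$, and put
\[
G(x)\ \coloneqq\ \frac{\fm^{x+1}-\fm}{\fm-1},\qquad N\ \coloneqq\ \{x>-1:\fm^x\in\mfM\text{ and }G(x)\in\log\mfM\}.
\]
As $G(0)=0$, we have $0\in N$. If $-1<x<0$, then $-1<G(x)<0$, so $\exp G(x)$ is a unit other than $1$, and $x\notin N$. Thus $N\cap(-1,0]=\{0\}$.

Let $x>0$. Then $\fm^x$ is a monomial if and only if $\fm^{x-1}$ is, and in that case
\[
G(x)-G(x-1)\ =\ \fm^x\ \in\ \log\mfM.
\]
So $x\in N$ if and only if $x-1\in N$. By induction, $N\cap(n-1,n]=\{n\}$ for every $n\in\N$, which says that $\N$ is an initial segment of $N$.

Take $c$ in an elementary extension such that $c>\N$ and $c$ is less than every upper bound of $\N$ in $\cR$. Then $\N=\{x\in N:x<c\}$ is externally definable. If $\cO$ is the convex hull of $\Z$, then $\N=N\cap\cO$.
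\end{proof}

\end{document}
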